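# High Moments of Random Permanents and the Lattice Shuffle via Mixed-Cumulant Expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the permanent of a $k\times k$ matrix $Z$ with independent standard complex Gaussian entries. Nezami conjectured that for $k,t\ge3$ the moment $\mathbb E|\operatorname{per}Z|^{2t}$ is within a factor of two of $k!^{2t}t!^{2k}/(kt)!$, and that the ratio converges as $k$ and $t$ grow. The difficulty is that this moment is an integral whose dimension can be as large as its degree. We write it as the weight of a 4-cycle in a latent-space graph and expand that weight in mixed cumulants around the exact law of the individual edges. This resembles an idea that Baguley, Göbel, Pappik and Schiller developed for random geometric graphs.

The expansion leads to an asymptotic formula that is uniform over all $k,t\ge3$. The conjectured limit exists and equals $\sqrt e$, and the factor of two holds for all but finitely many pairs. As a consequence, Håstad's lattice shuffle mixes in exactly four rounds. We also prove, for every fixed moment, the Hunter-Jones conjecture on permanents of Haar unitary matrices.

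## 1 Introduction

Permanents of random matrices are the output amplitudes of random linear-optical circuits, and their distribution is central to the hardness arguments for boson sampling [1]. Unlike the determinant, the permanent of a Gaussian matrix has no known product formula for its higher moments.

Let $Z$ be a $k\times k$ matrix of independent standard complex Gaussians, so that $\mathbb E|Z_{ij}|^2=1$. For a positive integer $t$, put $N=kt$ and
$$R_{k,t}=\frac{N!}{k!^{2t}\,t!^{2k}}\;\mathbb E|\operatorname{per}Z|^{2t}.$$
Aaronson and Arkhipov [1] computed the cases $t=1,2$. Their formula gives $R_{k,2}\sim\sqrt{k/\pi}$, which is unbounded. Nezami [13] proved that $R_{k,t}=R_{t,k}$ and that $R_{k,t}\ge13/8$ for $k,t\ge4$. He also computed $R_{k,3}$ for $k\le100$ and $R_{k,4}$ for $k\le10$. His *permanent moment growth conjecture* states that $R_{k,t}<2$ for all $k,t\ge3$, and that $R_{k,t}$ tends to a constant as both parameters grow. He left the constant undetermined.

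The hard direction is the upper bound. The permanent inequality of Carlen, Lieb and Loss [4] gives the correct exponential rate when one parameter is fixed, but it loses a factor $e^{\Theta(k^2)}$ at $t=k$. One can also read $R_{k,t}$ as the normalized second moment of the number of 1-factorizations of a random $t$-regular bipartite multigraph. Moments of this kind were treated by Laplace's method in work on contiguity for fixed degree [9, 12]. We know of no earlier proof that $R_{k,t}$ stays bounded when both parameters grow.

### 1.1 Our Results

**A uniform formula for Gaussian moments.** For $k\ge3$ define
$$\gamma_k=\Big(1-\frac1{(k-1)^2}\Big)^{-(k-1)^2/2}.$$
This sequence decreases from $\gamma_3=16/9$ to $\sqrt e$.

**Theorem 1.1.** *For all integers $k,t\ge3$,*
$$R_{k,t}=\gamma_{\min\{k,t\}}+O\big(\max\{k,t\}^{-1/2}\big),$$
*with an absolute implied constant. In particular, $R_{k,t}\to\sqrt e$ as $\min\{k,t\}\to\infty$, and $R_{k,t}<2$ for all but finitely many pairs $k,t\ge3$.*

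This settles the asymptotic part of Nezami's conjecture, with no restriction on the ratio $t/k$. We do not verify the numerical bound $2$ for the finitely many remaining pairs.

**The mixing time of the lattice shuffle.** Place $N$ cards on a grid with $k$ rows and $t$ columns. In odd rounds, permute each row uniformly and independently. In even rounds, do the same with the columns. Let $\mu_r$ be the law of the permutation after $r$ rounds, and let $\chi_r^2=N!\sum_\pi\mu_r(\pi)^2-1$.

**Theorem 1.2.** *Let $k,t\ge3$ and $N\to\infty$. Then $\chi^2_3=\gamma_{\min\{k,t\}}-1+o(1)$, and*
$$\chi_r^2=\tfrac12N^{3-r}\big(1+O(N^{-1/2})\big)\qquad(r\ge4).$$
*The total variation distance from the uniform law is $O(N^{-1/2})$ after four rounds and at least $1/42$ after three.*

Håstad [8] proved that a constant number of rounds suffices on square grids. To our knowledge, it was not known that four suffice. The lower bound for three rounds is elementary, and we include it to show sharpness.

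**A different law for Haar unitary matrices.** Nezami's paper also records a conjecture of Hunter-Jones on the moments of unitary permanents.

**Theorem 1.3.** *Let $U$ be Haar distributed on $U(n)$. For every fixed integer $t\ge1$,*
$$\mathbb E|\operatorname{per}U|^{2t}=\big(1+O_t(1/n)\big)\,t!\binom{2n-1}{n}^{-t}.$$
*Consequently, $\binom{2n-1}{n}^{1/2}\operatorname{per}U$ converges in law to a standard complex Gaussian.*

Exact formulas for $t\le2$ are in [13], and we know of no earlier proof for $t\ge3$. This theorem does not need our expansion. It follows from Laplace's method and a sharp inequality for permanents (Lemma 5.3).

### 1.2 Discussion and Outlook

We have not tried to optimize the error term in Theorem 1.1. Proving $R_{k,t}<2$ for every pair would require good explicit constants, and probably further computation. It would also be interesting to know how fast $t$ may grow in Theorem 1.3. Some restriction is necessary, because $|\operatorname{per}U|\le1$.

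## 2 Technical Overview

### 2.1 The Moment as the Weight of a Cycle

Let $\mathcal X\subset[k]^N$ consist of the words in which each letter occurs $t$ times. Let $\mathcal Y\subset[t]^N$ consist of the words in which each letter occurs $k$ times. Join $x\in\mathcal X$ to $y\in\mathcal Y$ if the $N$ pairs $(x_u,y_u)$ are distinct, and let $p$ be the density of this biregular graph. For independent uniform vertices, Lemma 3.1 gives
$$R_{k,t}=p^{-4}\,\mathbb P(x\sim y\sim x'\sim y'\sim x).\tag{1}$$
The edges of any forest appear independently. Hence $p^4(R_{k,t}-1)$ is the expected signed weight of a 4-cycle in a homogeneous latent-space graph with $N$ coordinates.

### 2.2 Keeping the Ground State Exact

Baguley, Göbel, Pappik and Schiller [3] estimate such weights for geometric graphs on the torus. They compare the joint law of the edge lengths with the product of its exact marginals, which they call the *ground state*. This absorbs the *pure* cumulants, those that involve a single edge. The first surviving *mixed* cumulant involves every edge of the cycle once, and it gives the leading correction.

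We make a similar separation. An edge is determined by the $k\times t$ table of letter pairs, which is a sum of only $N$ terms in dimension $N$. Its probability is not captured by a Gaussian approximation. For the same reason, the density theorem of [3] does not apply here.

We encode the exact law of an edge in the moments of a bounded complex random matrix. The four edges give independent matrices $a,b,a',b'$ whose rows sum to zero; they are defined in Section 3.2. Fix these matrices and choose uniform letters $i,i'\in[k]$ and $l,l'\in[t]$. Every nonempty proper subproduct of $a_{il}b_{li'}a'_{i'l'}b'_{l'i}$ has mean zero. The joint cumulant of the four factors is therefore
$$\kappa=N^{-2}\operatorname{tr}(aba'b').$$

### 2.3 Main Theorem: The Cycle above its Ground State

Up to a small error, this one mixed cumulant determines (1).

**Theorem 2.1 (Main theorem).** *There is a constant $k_0$ such that, uniformly for $k_0\le k\le t$,*
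$$R_{k,t}=\sum_{0\le j\le\log_2t}\frac{\mathbb E(N\kappa)^j}{j!}+O(1/t).$$

As $k\to\infty$, the moments of $N\kappa$ approach those of a real standard Gaussian. This explains the constant $\sqrt e$.

### 2.4 Technical Challenges

The correction to the ground state has constant order, so we need every power of $\kappa$ and a uniform bound on the tail. We split $R_{k,t}$ into nonnegative *levels* and treat small, intermediate and large levels separately. This division resembles the one used by Eberhard, Manners and Mrazović [6].

The random matrices control the levels up to $\varepsilon N$. Beyond that, we show that substantial weight on large levels would force $Z$ to have a small operator norm under the law tilted by $|\operatorname{per}Z|^{2t}$. A permanent inequality excludes this. The link between Young diagrams and singular values used here is in the spirit of spectrum estimation [10].

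## 3 Preliminaries

Unless stated otherwise, $3\le k\le t$, and $C,c$ denote positive absolute constants. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_q$ for the operator, Frobenius and $L^q$ norms. The falling factorial is $(n)_m$. An all-ones matrix is denoted by $J$, and $\Pi_n=I-J/n$. A prime on a random matrix denotes an independent copy.

### 3.1 The Walk and its Levels

Let $M$ be the transition matrix on $\mathcal X$ of two steps of the simple random walk on our graph. It is symmetric and positive semidefinite, and it commutes with the action of $S_N$ on coordinates. When convenient, we extend it by zero to $[k]^N$.

For a matrix $L$ indexed by $[k]^N$ and commuting with $S_N$, put
$$f_L(Z)=\sum_{x,x'}L(x,x')\prod_{u=1}^NZ_{x_ux'_u}.$$
Wick's formula gives $\mathbb E|f_L(Z)|^2=N!\,\|L\|_F^2$. The next lemma is a form of Nezami's trace formula [13].

**Lemma 3.1.** *We have $f_M(Z)=|\mathcal X|(\operatorname{per}Z/k!)^t$ and $R_{k,t}=\operatorname{tr}M^2$. Moreover, (1) holds.*

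*Proof.* The ratio $f_M/|\mathcal X|$ is the mean of $\prod_uZ_{x_ux'_u}$ along a stationary walk $x,y,x'$. Given $y$, the words $x,x'$ restrict to independent uniform bijections on each of its $t$ letter classes. Each class contributes $\operatorname{per}Z/k!$. Since $|\mathcal X|=N!/t!^k$, Wick's formula gives the second claim. Counting closed walks, with degrees $p|\mathcal Y|$ and $p|\mathcal X|$, gives (1). ∎

For a partition $\lambda$ of $N$, let $d_\lambda$ be the dimension of the corresponding irreducible representation. Let $M_\lambda$ be the part of $M$ on the $\lambda$-isotypic component. It vanishes if $\lambda$ has more than $k$ rows. We call $N-\lambda_1$ the *level* of $\lambda$, and set
$$w_j=\sum_{\lambda_1=N-j}\operatorname{tr}M_\lambda^2,\qquad\text{so that}\qquad R_{k,t}=\sum_{j\ge0}w_j.$$

By the branching rule, the $S_{N-m}$-fixed subspace of the representation $\lambda$ has dimension equal to the number of standard tableaux of shape $\lambda/(N-m)$. It is nonzero exactly when the level is at most $m$. For $\lambda=(N-j,\nu)$ and $m\le N/2$, this dimension is $\binom mjd_\nu$.

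A function on $\mathcal X$ depends only on a given set of coordinates if and only if it is invariant under permuting the others. Hence the span $\mathcal F_j$ of all functions of $j$ coordinates is the sum of the isotypic components of level at most $j$.

### 3.2 The Concrete Random Matrices

The following lemma realizes a functional from [6] by a bounded random variable. Its proof starts from the gamma integral familiar from rook theory [7] and is deferred to Appendix A.

**Lemma 3.2.** *For $n\ge3$ there is a complex random variable $s_n$ such that $|s_n|\le15$, $\mathbb E|s_n-1|^2\le C/n$, and $\mathbb Es_n^m=n^m/(n)_m$ for $0\le m\le n$.*

Let $\zeta=2e^{i\theta}$, where $\theta$ has density $(1+\cos\theta)/2\pi$. Then $\mathbb E\zeta=1$ and $\mathbb E\zeta^m=0$ for $m\ge2$. Thus $\zeta-1$ is centered and bounded by $3$, and $\mathbb E(\zeta-1)^2=-1$.

Let $\alpha\in\mathbb C^{k\times t}$ and $\beta\in\mathbb C^{t\times k}$ have entries distributed as $\zeta-1$. Let $D_a$ be diagonal with $k$ copies of $s_t$, and let $D_b$ be diagonal with $t$ copies of $s_k$. All these variables are independent. Define
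$$a=D_a\alpha\Pi_t,\quad b=D_b\beta\Pi_k,\quad A=\frac{J+a}t,\quad B=\frac{J+b}k,\quad W=\frac{\Pi_kab}N.$$
We have $AB\mathbf 1=\mathbf 1$ and $\Pi_kAB\Pi_k=W$. Therefore
$$\operatorname{tr}(ABA'B')=1+\operatorname{tr}(WW')=1+\kappa.\tag2$$

**Lemma 3.3 (Exact representation).** *Let $S\subseteq[N]$ and $g(x)=\prod_{u\in S}\phi_u(x_u)$, with $\phi_u\in\mathbb C^k$. Then for every $x\in\mathcal X$,*
$$(Mg)(x)=\mathbb E\prod_{u\in S}(AB\phi_u)(x_u).$$

*Proof.* Let $v$ be a row of $B$. We claim that for $m\le k$,
$$\mathbb E\prod_{i=1}^m(v\phi_i)=\frac1{(k)_m}\sum_{z_1,\dots,z_m\text{ distinct}}\ \prod_{i=1}^m\phi_i(z_i).$$
Both sides are multilinear, and a factor with $\phi_i=\mathbf 1$ can be deleted from both. We may therefore assume that every $\phi_i$ has sum zero. Then $v\phi_i=(s_k/k)\sum_z\zeta_z\phi_i(z)$, and the claim follows from the moments of $s_k$ and $\zeta$.

The rows of $B$ are independent, and each letter occurs $k$ times in $y\in\mathcal Y$. So the mean of $g$ over the neighbors of $y$ is $\mathbb E\prod_{u\in S}(B\phi_u)(y_u)$. Conditionally on $B$, the same argument with $A$ handles the average over the neighbors $y$ of $x$. ∎

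### 3.3 Auxiliary Statements

Put $\Lambda_q=\sqrt q\,(1+\sqrt{q/k})(1+\sqrt{q/t})$. The following routine estimates are proved in Appendix A.

**Lemma 3.4.** *Let $q\ge2$.*

*(a) Let $G$ have $n$ rows and independent entries that are centered and bounded by $3$, or are standard Gaussians. For deterministic $X$ of compatible size,*
$$\|\operatorname{tr}(GX)\|_q\le C\sqrt q\,\|X\|_F,\qquad\big\|\,\|GX\|_F\big\|_q\le C(\sqrt n+\sqrt q)\|X\|_F.$$

*(b) Let $G_1,G_3$ be $k\times t$ and $G_2,G_4$ be $t\times k$, with all entries independent, centered and bounded by $3$. For deterministic square matrices $Q_i$, the variable $T=\operatorname{tr}(G_1Q_1\cdots G_4Q_4)$ satisfies*
$$\|T\|_q\le CN\Lambda_q\prod_i\|Q_i\|,\qquad\|T\|_2\le C\prod_i\|Q_i\|_F.$$

We also need a bound on the permanent in terms of singular values. It is a Gaussian variant of an argument of Marcus and Newman [11].

**Lemma 3.5.** *If $X\in\mathbb C^{k\times k}$ has singular values $\sigma_i<L$, then*
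$$|\operatorname{per}X|\le(L/e)^k\prod_i(1-\sigma_i/L)^{-1}.$$

*Proof.* Write $X=U\Sigma V^*$. For a standard complex Gaussian vector $g$, put $u=U\Sigma^{1/2}g$ and $v=V\Sigma^{1/2}g$. Wick's formula gives $\operatorname{per}X=\mathbb E\prod_iu_i\bar v_i$. Since $r\le(L/e)e^{r/L}$ for all $r\geq 0$, and $\sum_i|u_iv_i|\le g^*\Sigma g$, this is at most $(L/e)^k\,\mathbb Ee^{g^*\Sigma g/L}$ in absolute value. ∎

## 4 Expanding the Weight of the Cycle

### 4.1 Our Result

Theorem 2.1 rests on three propositions.

**Proposition 4.1 (Small levels).** *For $j\le t$, we have $w_j=\theta_j\,\mathbb E(N\kappa)^j/j!$ with $1-4j^2/N\le\theta_j\le1$.*

**Proposition 4.2 (Intermediate levels).** *Every eigenvalue of $M$ on level $j\ge1$ is an eigenvalue of $\mathbb EW^{\otimes j}$. For $j\ge2$,*
$$w_j\le\Big[C\big(j^{-1/2}+k^{-1/2}+(j/N)^{1/2}\big)\Big]^j.$$

**Proposition 4.3 (Large levels).** *For each $\varepsilon\in(0,1)$ there are $\delta>0$ and $k_0$ such that $\sum_{j\ge\varepsilon N}w_j\le e^{-\delta N}$ whenever $k_0\le k\le t$.*

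*Proof of Theorem 2.1.* Choose $\varepsilon$ small and then $k_0$ large. Proposition 4.2 gives $w_j\le C2^{-j}$ for $2\le j\le\varepsilon N$. Also $w_0=1$, and $w_1=0$ because $\mathbb EW=0$. With Proposition 4.3, the levels above $\log_2t$ contribute $O(1/t)$. Applying Proposition 4.1 to the other levels costs $O(N^{-1}\sum_jj^22^{-j})=O(1/N)$. ∎

### 4.2 Small Levels

*Proof of Proposition 4.1.* Let $m\le t$. Every word in $[k]^m$ extends to a word in $\mathcal X$, so the functions of the first $m$ coordinates form a copy of $(\mathbb C^k)^{\otimes m}$. By Lemma 3.3, $M$ acts on this space as $\mathbb E(AB)^{\otimes m}$. By (2), the trace of $M^2$ there is $\mathbb E(1+\kappa)^m$.

For $\lambda=(N-j,\nu)$, put $\tau_\nu=\operatorname{tr}M_\lambda^2/d_\lambda\ge0$. Since $m\le N/3$, Section 3.1 expresses the same trace as $\sum_j\binom mj\sum_{\nu\vdash j}d_\nu\tau_\nu$. Comparing the two expressions for $m=0,\dots,t$ gives
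$$\sum_{\nu\vdash j}d_\nu\tau_\nu=\mathbb E\kappa^j\qquad(j\le t).$$

On the other hand, $w_j=\sum_{\nu\vdash j}d_{(N-j,\nu)}\tau_\nu$. If $c_i$ is the length of column $i$ of $\nu$, the hook length formula gives
$$d_{(N-j,\nu)}=\binom Njd_\nu\prod_{i=1}^j\frac{N-j-i+1}{N-j-i+1+c_i}.$$
The product lies in $[1-3j/N,1]$, and $(N)_j/N^j$ lies in $[1-j^2/N,1]$. The claim follows because every $\tau_\nu$ is nonnegative. ∎

### 4.3 Intermediate Levels

*Proof of Proposition 4.2.* Let $V=\mathbf 1^\perp\subset\mathbb C^k$. Sending $\bigotimes_{u\in S}\phi_u$ to $\prod_{u\in S}\phi_u(x_u)$ defines a surjection
$$\bigoplus_{|S|=j}V^{\otimes S}\longrightarrow\mathcal F_j/\mathcal F_{j-1}.$$
For $\phi\in V$, the vector $AB\phi-W\phi$ is constant. By Lemma 3.3, the surjection therefore intertwines $\binom Nj$ copies of $\mathbb EW^{\otimes j}$ with $M$. Hence the eigenvalues of $M$ on level $j$ form a submultiset of the eigenvalues of this direct sum, counted with algebraic multiplicity.

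The squared moduli of the eigenvalues of a matrix sum to at most its squared Frobenius norm. Thus
$$w_j\le\binom Nj\|\mathbb EW^{\otimes j}\|_F^2=\binom Nj\,\mathbb E\big[\operatorname{tr}(WW'^*)^j\big].$$
Conditionally on the diagonal matrices, $N^2\operatorname{tr}(WW'^*)$ has the form in Lemma 3.4(b), with $(G_i)=(\alpha,\beta,\beta'^*,\alpha'^*)$ and bounded $\|Q_i\|$. So $w_j\le(eN/j)^j(C\Lambda_j/N)^j$. Finally,
$$\Lambda_j/j=j^{-1/2}+k^{-1/2}+t^{-1/2}+(j/N)^{1/2}.\qquad∎$$

### 4.4 Large Levels

*Proof of Proposition 4.3.* Write $f_\lambda=f_{M_\lambda}=\operatorname{tr}(M_\lambda Z^{\otimes N})$, and define the event
$$\mathcal B=\{\|Z\|^4\le(1-\varepsilon/4)N^2\}.$$

**Large levels put mass on $\mathcal B$.** Let $f$ be a homogeneous holomorphic polynomial of degree $N$. Gaussian integration by parts gives
$$\mathbb E\big[|f|^2\operatorname{tr}(ZZ^*ZZ^*)\big]=\mathbb E\Big[\bar f\sum_{r,s,i,l}\partial_{si}\partial_{rl}(Z_{ri}Z_{sl}f)\Big].$$
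By the product rule and Euler's identity, the inner sum equals
$$\sum_{r,s,i,l}Z_{ri}Z_{sl}\,\partial_{si}\partial_{rl}f+(4kN+2k^3)f.$$
On a monomial $\prod_uZ_{x_ux'_u}$, the first operator exchanges $x_u$ and $x_v$, summed over ordered pairs $u\ne v$. It thus acts as twice the sum of all transpositions. Its eigenvalue on $f_\lambda$ is $\sum_i\lambda_i(\lambda_i-2i+1)\le N\lambda_1$.

Suppose that $\lambda_1\le(1-\varepsilon)N$ and $t\ge12/\varepsilon$. Since $4kN+2k^3\le6N^2/t$, we obtain
$$\mathbb E\big[|f_\lambda|^2\|Z\|^4\big]\le(1-\varepsilon/2)N^2\,\mathbb E|f_\lambda|^2.$$
Markov's inequality now gives
$$\mathbb E\big[|f_\lambda|^2;\mathcal B\big]\ge\frac\varepsilon4\,\mathbb E|f_\lambda|^2=\frac\varepsilon4\,N!\operatorname{tr}M_\lambda^2.$$

By Schur–Weyl duality, the functions $U\mapsto f_\lambda(UZ)$ for distinct $\lambda$ are combinations of matrix coefficients of inequivalent irreducible representations of $U(k)$. They are therefore orthogonal. Both $\mathcal B$ and the law of $Z$ are invariant under $Z\mapsto UZ$, so $\mathbb E[|f_M|^2;\mathcal B]=\sum_\lambda\mathbb E[|f_\lambda|^2;\mathcal B]$. Lemma 3.1 and Stirling's bounds yield
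$$\sum_{j\ge\varepsilon N}w_j\le\frac4\varepsilon\,\frac{N!}{k!^{2t}t!^{2k}}\,\mathbb E\big[|\operatorname{per}Z|^{2t};\mathcal B\big]\le\frac{4e\sqrt N}\varepsilon\,\frac{e^{3N}}{N^N}\,\mathbb E\big[|\operatorname{per}Z|^{2t};\mathcal B\big].\tag3$$

**The permanent has little mass on $\mathcal B$.** On $\mathcal B$, the number $\rho=\|Z\|/\sqrt N$ lies in $[0,\rho_0]$, where $\rho_0=(1-\varepsilon/4)^{1/4}<1$. Choose $\delta>0$ such that $\rho^2e^{1-\rho^2}\le e^{-5\delta}$ on this interval. By uniform continuity, there is $0<\eta<\min\{\delta,1/4\}$ such that
$$(\rho+\eta)^2\le\exp\big((1-2\eta)\rho^2-1-4\delta\big)\qquad(0\le\rho\le\rho_0).$$

Apply Lemma 3.5 with $L=(\rho+\eta)\sqrt N$. We have $(1-\sigma_i/L)^{-1}\le\exp(\sigma_i/(\eta\sqrt N))$ and
$$\frac{2t\sum_i\sigma_i}{\eta\sqrt N}\le\frac{2\sqrt t\,\|Z\|_F}\eta\le\eta\|Z\|_F^2+\frac t{\eta^3}.$$
Hence, on $\mathcal B$,
$$|\operatorname{per}Z|^{2t}\le N^Ne^{-(3+4\delta)N+t/\eta^3}\exp\big((1-2\eta)\|Z\|^2+\eta\|Z\|_F^2\big).$$

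Gaussian concentration gives $\mathbb P(\|Z\|\ge C\sqrt k+u)\le e^{-u^2}$ for $u\ge0$. After rescaling $Z$, the last exponential therefore has mean
$$(1-\eta)^{-k^2}\,\mathbb E\exp\Big(\frac{1-2\eta}{1-\eta}\|Z\|^2\Big)\le e^{2\eta N+O_\eta(k)}.$$
Thus (3) is at most $\exp(-2\delta N+O_\varepsilon(k+t))$. As $k+t\le2N/k$, this is at most $e^{-\delta N}$ for large $k$. ∎

## 5 Application 1: Moments of Random Permanents

By symmetry, it suffices to prove Theorem 1.1 for $k\le t$. We treat $k\ge k_0$ and the finitely many smaller values of $k$ separately.

### 5.1 Large Matrices

Let $T_*=\frac1{k-1}\sum_{i=1}^{(k-1)^2}g_ig_i'$, where all $g_i,g_i'$ are independent real standard Gaussians.

**Lemma 5.1.** *For $j\ge1$, we have $|\mathbb E(N\kappa)^j-\mathbb ET_*^j|\le t^{-1/2}(C\Lambda_{2j})^j$.*

*Proof of Theorem 1.1 for $k\ge k_0$.* For $1\le j\le\log_2t$, the bound of Lemma 5.1 divided by $j!$ is at most $t^{-1/2}[C(j^{-1/2}+k^{-1/2})]^j$. After enlarging $k_0$, these errors sum to $O(t^{-1/2})$. Moreover,
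$$\sum_{j\ge0}\frac{\mathbb ET_*^j}{j!}z^j=\Big(1-\frac{z^2}{(k-1)^2}\Big)^{-(k-1)^2/2}.$$
This series has nonnegative coefficients, equals $\gamma_k$ at $z=1$, and is uniformly bounded at $z=2$. Its coefficients with $j>\log_2t$ therefore sum to $O(1/t)$. Theorem 2.1 completes the proof. ∎

*Proof of Lemma 5.1.* We have $N\kappa=N^{-1}\operatorname{tr}(\alpha Q_1\beta Q_2\alpha'Q_3\beta'Q_4)$ with
$$(Q_1,Q_2,Q_3,Q_4)=(\Pi_tD_b,\ \Pi_kD_a',\ \Pi_tD_b',\ \Pi_kD_a).$$
Replace these matrices one at a time by $D_b,\Pi_k,D_b',\Pi_k$. The result is $T=N^{-1}\operatorname{tr}(\alpha b\alpha'b')$. Note that $\|(I-\Pi_t)D_b\|_F\le15$ and $\mathbb E\|D_a-I\|_F^2\le Ck/t$. Lemma 3.4(b) gives
$$\|N\kappa-T\|_2\le Ct^{-1/2},\qquad\|N\kappa\|_{2j}+\|T\|_{2j}\le C\Lambda_{2j}.$$
By Cauchy–Schwarz, replacing $N\kappa$ by $T$ changes the $j$-th moment by at most $t^{-1/2}(C\Lambda_{2j})^j$.

Next we use Lindeberg's replacement method. Write $T=k^{-1}\operatorname{tr}(VV')$, where
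$$V=t^{-1/2}\sum_{l=1}^tX_l,\qquad X_l=\Pi_k\,\alpha_{\cdot l}\,b_{l\cdot}.$$
The matrices $X_l$ are independent and centered, and
$$\mathbb E\,X_l(x,z)X_l(x',z')=\frac k{k-1}\,\Pi_k(x,x')\,\Pi_k(z,z').$$
The same holds for $\sqrt{k/(k-1)}\,\Pi_kG_l\Pi_k$, where $G_l$ is a real standard Gaussian matrix. Substituting these matrices for all $2t$ summands of $V$ and $V'$ turns $T$ into a variable distributed as $T_*$. We make the substitutions one at a time.

At every stage, and also when one summand is omitted, each factor has the law of
$$\widetilde V=t^{-1/2}\Pi_k\alpha Q\beta\Pi_k+\omega\,\Pi_kG\Pi_k.$$
Here $Q$ is diagonal and independent of $\alpha,\beta,G$, with $\|Q\|\le15$, and $0\le\omega\le2$. Lemma 3.4(a) gives $\big\|\,\|\widetilde V\|_F\big\|_q\le Ck(1+\sqrt{q/k})$. Each intermediate value of $T$ is a sum of four terms. Part (b) of that lemma bounds the term without Gaussians, and part (a) bounds the other three. So every intermediate value has $L^q$ norm at most $C\Lambda_q$.

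At a given substitution, write the current variable as $H+\Delta$. Here $\Delta=\operatorname{tr}(X\widetilde V)/(k\sqrt t)$ is the contribution of the old or new summand $X$, which is independent of $(H,\widetilde V)$. By Lemma 3.4(a), $\|\Delta\|_6\le Ct^{-1/2}$. The terms of degree at most two in $\Delta$ in $(H+\Delta)^j$ have the same expectation before and after the substitution, since no complex conjugates occur. The remainder vanishes for $j\le2$. Otherwise it is at most
$$j^3|\Delta|^3\max\{|H|,|H+\Delta|\}^{j-3}.$$
By Cauchy–Schwarz, its mean is at most $t^{-3/2}(C\Lambda_{2j})^j$. Summing over the $2t$ substitutions proves the lemma. ∎

### 5.2 Matrices of Bounded Size

We use Laplace's method in its standard form for a maximum along a compact submanifold with nondegenerate normal Hessian. The relative error is then of the order of the inverse of the large parameter. The following result locates the maximum.

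**Theorem 5.2 (Carlen, Lieb and Loss [4]).** *Let $k\ge3$, and let $X\in\mathbb C^{k\times k}$ have nonzero rows $X_i$. Then*
$$\Phi(X):=\frac{|\operatorname{per}X|^2}{\prod_i|X_i|^2}\le\frac{k!^2}{k^k}.$$
*Equality holds exactly when $X$ has rank one and the entries in each row have equal modulus.*

*Proof of Theorem 1.1 for fixed $k\ge3$.* Integrating out the lengths of the rows gives
$$\mathbb E|\operatorname{per}Z|^{2t}=\Big(\frac{(t+k-1)!}{\pi^{k-1}}\Big)^k\int_{(\mathbb{CP}^{k-1})^k}\Phi^t.$$
Each factor carries the Fubini–Study metric of volume $\pi^{k-1}/(k-1)!$. By Theorem 5.2, the maximizers form the orbit of $J$ under multiplication of the columns by phases.

Near $J$, write the rows as $k^{-1/2}\mathbf 1+v_i$ with $v_i\perp\mathbf 1$. In these coordinates the metric is Euclidean at $v=0$. With the bilinear dot product,
$$\operatorname{per}X=\frac{k!}{k^{k/2}}\Big(1-\frac1{k-1}\sum_{i<l}v_i\cdot v_l+O(|v|^3)\Big).$$
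Make a real orthogonal change of variables from $v_1,\dots,v_k$ to $u_0=k^{-1/2}\sum_iv_i$ and $u_1,\dots,u_{k-1}$. The quadratic part of $\log\Phi$ becomes
$$-2|\operatorname{Re}u_0|^2-\sum_{l=1}^{k-1}\Big[\Big(1-\frac1{k-1}\Big)|\operatorname{Re}u_l|^2+\Big(1+\frac1{k-1}\Big)|\operatorname{Im}u_l|^2\Big].$$

Column phases $\theta\perp\mathbf 1$ give $u_0=i\theta$ to first order. So the null directions are exactly the tangent directions of the orbit. The volume of the orbit is the covolume of $2\pi\Pi_k\mathbb Z^k$, which is $(2\pi)^{k-1}/\sqrt k$. Laplace's method gives
$$\int\Phi^t=\big(1+O_k(1/t)\big)\Big(\frac{k!^2}{k^k}\Big)^t\,\frac{(2\pi)^{k-1}}{\sqrt k}\Big(\frac\pi{2t}\Big)^{(k-1)/2}\Big(\frac\pi t\Big)^{(k-1)^2}\gamma_k.$$
Therefore
$$\mathbb E|\operatorname{per}Z|^{2t}=\big(1+O_k(1/t)\big)\,\gamma_k\,k!^{2t}t!^k\cdot k^{-N-1/2}(2\pi t)^{(k-1)/2}.$$
By Stirling's formula, the factor after the dot is $(1+O_k(1/t))\,t!^k/N!$. Hence $R_{k,t}=\gamma_k+O_k(1/t)$. ∎

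### 5.3 A Different Law for Haar Unitary Matrices

Here the following inequality takes the place of Theorem 5.2. Its proof begins with the random-phase estimator for the permanent, which goes back to Gurvits and Glynn; see [2]. A *monomial unitary* is a permutation matrix whose ones have been replaced by phases.

**Lemma 5.3.** *If $X\in\mathbb C^{t\times t}$ and $\|X\|\le1$, then*
$$\Psi(X):=|\operatorname{per}X|^2\det(I-X^*X)\le4^{-t}.$$
*Equality holds exactly when $\sqrt2X$ is a monomial unitary.*

*Proof.* We may assume $\|X\|<1$. Put $Y=\sqrt2X$ and $H=Y^*Y-I$. The eigenvalues $h_i$ of $H$ lie in $[-1,1)$. Let $\xi$ be a vector of independent uniform phases. Then $\operatorname{per}Y=\mathbb E\prod_i\bar\xi_i(Y\xi)_i$. Since $r\le e^{(r^2-1)/2}$, with equality only at $r=1$,
$$|\operatorname{per}Y|\le\mathbb E\prod_i|(Y\xi)_i|\le\mathbb Ee^{\xi^*H\xi/2}.\tag4$$

Let $g$ be a standard complex Gaussian vector with phases $\xi$, and set $\theta=2/\pi$. Because $\mathbb E|g_i|^2=1$ and $(\mathbb E|g_i|)^2=\pi/4$,
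$$\tfrac12(\xi^*H\xi-\operatorname{tr}H)=\theta\,\mathbb E[g^*Hg-\operatorname{tr}H\mid\xi].$$
Jensen's inequality gives $|\operatorname{per}Y|\le e^{(1/2-\theta)\operatorname{tr}H}\det(I-\theta H)^{-1}$. Hence
$$4^t\Psi(X)=|\operatorname{per}Y|^2\det(I-H)\le\exp\sum_i\psi(h_i),$$
where $\psi(h)=(1-2\theta)h-2\log(1-\theta h)+\log(1-h)$. We have $\psi(0)=0$ and
$$\psi'(h)=-h\,\frac{1-\theta h-2\theta^2(1-h)}{(1-h)(1-\theta h)}.$$
The numerator is affine in $h$. It is positive at $h=1$, and it is positive at $h=-1$ because $\pi^2+2\pi>16$. So $\psi(h)<0$ for all $h\ne0$ in $[-1,1)$, which proves the inequality.

Equality forces $H=0$, so $Y$ is unitary. Equality in (4) then forces $|(Y\xi)_i|=1$ for all $\xi$ and $i$. Each row of $Y$ thus has both $\ell^1$ norm and $\ell^2$ norm equal to one, so it has a single nonzero entry. The converse is immediate. ∎

*Proof of Theorem 1.3.* Let $X$ be the leading $t\times t$ block of $U$. Nezami's duality [13, Corollary 3.3] gives $\mathbb E|\operatorname{per}U|^{2t}=\mathbb E|\operatorname{per}X|^{2n}$ for $t\le n$. For $n\ge2t$, the matrix $X$ has Lebesgue density $c_{n,t}\det(I-X^*X)^{n-2t}$ on $\{\|X\|\le1\}$ [5, Section 3.8]. Here $c_{n,t}=(1+O_t(1/n))(n/\pi)^{t^2}$. Thus
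$$\mathbb E|\operatorname{per}U|^{2t}=c_{n,t}\int_{\|X\|\le1}\Psi(X)^{n-2t}\,|\operatorname{per}X|^{4t}\,dX.$$
By Lemma 5.3, $\Psi$ is maximized on $t!$ disjoint tori in the interior. They contribute equally, and the integrand equals $4^{t^2-tn}$ on them.

Near $2^{-1/2}I$, write $X=\operatorname{diag}(\sqrt{\rho_i})+E$, where $E$ has zero diagonal. To second order, the part of $\log|\operatorname{per}X|^2$ that depends on $E$ is $2\operatorname{Re}\operatorname{tr}E^2$. The corresponding part of $\log\det(I-X^*X)$ is $-4\|E\|_F^2-2\operatorname{Re}\operatorname{tr}E^2$. So the quadratic part of $\log\Psi$ is
$$-4\sum_i(\rho_i-\tfrac12)^2-4\|E\|_F^2.$$
After integrating its phase, each diagonal entry has measure $\pi\,d\rho_i$. Up to a factor $1+O_t(1/n)$, each torus therefore contributes
$$\Big(\frac n\pi\Big)^{t^2}4^{t^2-tn}\Big(\pi\sqrt{\frac\pi{4n}}\Big)^t\Big(\frac\pi{4n}\Big)^{t^2-t}=\big(2\sqrt{\pi n}\,4^{-n}\big)^t.$$
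By Stirling's formula, this is $(1+O_t(1/n))\binom{2n-1}n^{-t}$, which proves the moment formula.

The exponential law is determined by its moments $t!$, and the law of $\operatorname{per}U$ is rotation invariant. Convergence in law follows. ∎

## 6 Application 2: The Lattice Shuffle

### 6.1 The Chi-Square Distance

Let $e_R$ and $e_C$ be the averages, in the group algebra of $S_N$, over the subgroups that preserve every row and every column respectively. Then $\mu_r$ is an alternating product of $r$ of these idempotents. In the regular representation,
$$1+\chi_r^2=\operatorname{tr}(\mu_r\mu_r^*)=\operatorname{tr}\big((e_Re_C)^{r-1}\big)\qquad(r\ge2).$$
This is symmetric in rows and columns, so we may assume $k\le t$.

The coset spaces of the two subgroups are $\mathcal X$ and $\mathcal Y$, and two cosets are adjacent exactly when they intersect. Hence right multiplication by $e_Re_Ce_R$ acts as $M$ on functions on $\mathcal X$, and as zero on their orthogonal complement. Thus $1+\chi_r^2=\operatorname{tr}M^{r-1}$, and the case $r=3$ is Theorem 1.1.

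Now let $r\ge4$. Level $0$ contributes $1$ to the trace, and level $1$ contributes $0$. The definitions give
$$\mathbb E\,W(x,z)W(x',z')=\frac{\Pi_k(x,x')\,\Pi_k(z,z')}{N(k-1)}.$$
So $\mathbb EW^{\otimes2}$ has rank one and trace $1/N$, and $\mathbb E\kappa^2=N^{-2}$. By Propositions 4.1 and 4.2, level $2$ contributes
$$w_2N^{3-r}=\big(\tfrac12+O(1/N)\big)N^{3-r}.$$

For large $N$, a partition whose first row and first column both have length at most $N-3$ satisfies $d_\lambda\ge N(N-1)(N-5)/6$ [14]. This covers every partition of level at least $3$ with at most $k$ rows. An eigenvalue $\sigma$ of such an $M_\lambda$ satisfies $d_\lambda\sigma^2\le R_{k,t}\le C$, so $\sigma\le CN^{-3/2}$. These levels together contribute at most $R_{k,t}(CN^{-3/2})^{r-3}$.

This proves the formula for $\chi_r^2$. The total variation distance is at most $\frac12\sqrt{\chi_r^2}$, which gives the bound for four rounds.

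### 6.2 Three Rounds Do Not Suffice

Here $k,t\ge3$ are arbitrary. Let $X_{ii'}$ count the cards that start in row $i$ and end in row $i'$, and put $S=\sum_{i,i'}X_{ii'}^2$.

Under $\mu_3$, the table $X$ is a sum of $t$ independent uniform permutation matrices. Their $\binom t2$ inner products are pairwise independent, each with mean and variance $1$. So $S$ has mean $N+t(t-1)$ and variance at most $2t^2$.

Let $P$ be the adjacency matrix of the relation "distinct cells in the same row", and put $P_0=P-\frac{t-1}{N-1}(J-I)$. With $S_N$ acting by conjugation,
$$S(\pi)=N+\frac{N(t-1)^2}{N-1}+S_0(\pi),\qquad S_0(\pi)=\langle P_0,\pi P_0\rangle.$$
The matrix $P_0$ is symmetric with zero diagonal and zero row sums. Such matrices form the irreducible representation of dimension $N(N-3)/2$. Under the uniform law, Schur orthogonality and $\|P_0\|_F^2\le Nt$ therefore give $\mathbb ES_0=0$ and $\mathbb ES_0^2\le3t^2$.

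Under $\mu_3$, the mean of $S_0$ is $m=t(t-1)(k-1)/(N-1)\ge t/2$. If $D$ is the total variation distance between the two laws, Cauchy–Schwarz gives
$$m^2\le2D\big(\mathbb E_{\mu_3}S_0^2+\mathbb E_{\rm unif}S_0^2\big)\le2D(m^2+5t^2).$$
Hence $D\ge1/42$, which completes the proof of Theorem 1.2. ∎

## A Deferred Proofs

*Proof of Lemma 3.2.* Let $\Gamma$ have density $x^ne^{-x}/n!$ on $(0,\infty)$, and put $s=n/\Gamma$. Then $\mathbb Es^m=n^m/(n)_m$ for $m\le n$, and $\mathbb E(s-1)^2=1/(n-1)$.

Let $c_m=\mathbb E[s^m\mid s>2]$. Since $\mathbb P(s>2)\ge e^{-n/2}(n/2)^{n+1}/(n+1)!$, we have
$$c_n\le\frac{2(n+1)}n(2\sqrt e)^n\le5^n.$$
Jensen's inequality gives $c_m\le5^m$ for all $m\le n$. Therefore
$$\frac1{2\pi}\Big(1+2\sum_{m=1}^nc_m15^{-m}\cos m\theta\Big)$$
is a probability density on $[0,2\pi]$. Let $\theta$ have this density, independently of $s$. Then $\mathbb E(15e^{i\theta})^m=c_m$ for $m\le n$.

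Set $s_n=s$ if $s\le2$, and $s_n=15e^{i\theta}$ otherwise. This preserves the first $n$ moments and gives $|s_n|\le15$. Finally, $\mathbb P(s>2)\le1/(n-1)$ by Chebyshev's inequality, so $\mathbb E|s_n-1|^2\le257/(n-1)$. ∎

*Proof of Lemma 3.4.* The first bound in (a) is the usual moment bound for sums of independent centered sub-Gaussian variables.

For the second, let $v$ be a unit vector. The $n$ coordinates of $Gv$ are independent and uniformly sub-Gaussian, so $\mathbb E\exp(c|Gv|^2)\le2^n$. Hence $\mathbb P(c|Gv|^2\ge n+u)\le e^{-u}$, and $\|\,|Gv|\,\|_q\le C(\sqrt n+\sqrt q)$. Now sum the squared norms of the columns of $GX$, using the triangle inequality in $L^{q/2}$.

For the first bound in (b), condition successively. Apply the first bound of (a) to $G_1$, apply the second to $G_2$ and then $G_3$, and use $\|G_4\|_F\le3\sqrt N$. This gives
$$\|T\|_q\le C\sqrt q\,(\sqrt t+\sqrt q)(\sqrt k+\sqrt q)\sqrt N\prod_i\|Q_i\|=CN\Lambda_q\prod_i\|Q_i\|.$$

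For the last bound, note that the monomials $G_1(i_1,l_1)\cdots G_4(i_4,l_4)$ are bounded and orthogonal in $L^2$. Their coefficients in $T$ are $Q_1(l_1,i_2)Q_2(l_2,i_3)Q_3(l_3,i_4)Q_4(l_4,i_1)$, whose squared moduli sum to $\prod_i\|Q_i\|_F^2$. ∎
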